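\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\n}{{\bf n}}
\newcommand{\kv}{{\bf k}{\bf v}}
\begin{document}

\title{On the attenuation of spin waves in a polarized Fermi liquid with arbitrary interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transport equation for the transverse magnetization of a weakly polarized three-dimensional Fermi liquid is obtained microscopically, with its complete collision term, at any ratio of frequency to temperature. The attenuation of every discrete spin-wave branch is expressed through the Landau function and the scattering amplitude, with no undetermined constant, and is shown to be strictly positive at $T=0$. The anisotropy temperature is found to be $\hbar\gamma H_0/2\pi k_B$, where $H_0$ is the external field, whatever the strength of the interaction. The zero-temperature damping is fixed, within a factor $1.215$, by the spin-wave stiffness and the zero-field spin diffusion coefficient. The case of a ferromagnet is discussed.
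\end{abstract}

\maketitle

\section{Introduction}

Landau's analysis of the vertex function \cite{Landau} gives a microscopic basis to the collisionless dynamics of a Fermi liquid. In a polarized liquid this dynamics includes transverse spin waves \cite{Silin,Leggett}, whose spectrum at long wavelengths is
\begin{equation}
\omega=\omega_L+(D''-iD')k^2 ,
\label{disp}
\end{equation}
where $\omega_L=\gamma H_0$ is the Larmor frequency. The reactive coefficient $D''$ is known exactly in terms of Landau parameters. The dissipative coefficient $D'$ was predicted to stay finite at $T=0$ \cite{Meyerovich}, and this was disputed in Ref.~\cite{Fomin}. The effect is usually described by an anisotropy temperature $T_a$, such that the relaxation rate of the transverse spin current is proportional to $T^2+T_a^2$. Our aim is to calculate $D'$ and $T_a$ at arbitrary interaction.

The problem has been solved for a dilute gas \cite{JM,GR}, and treated in the paramagnon model \cite{Ma} and in the electron gas \cite{Vignale}. For a dense liquid, Meyerovich and Musaelian \cite{MM} and Mineev \cite{M04} used damped Green functions in the Landau vertex equation. They found $D'$ proportional to the imaginary part of the self-energy, but with different coefficients. Mineev later added a phenomenological imaginary part to the vertex \cite{M05}. Its zeroth harmonic was adjusted to satisfy the Larmor theorem, while its first harmonic, which enters $D'$, remained unknown. The phenomenological kinetic equation \cite{Mkin,M05} gave $T_a=\gamma H/2\pi$, where $H=H_0/(1+F_0^a)$ is the internal field. On the other hand, a numerical calculation with a model potential, reported in Ref.~\cite{Akimoto}, found that $T_a$ keeps its dilute-gas value. The authors of that paper noted that no microscopic prediction was available beyond the $s$-wave regime.

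Here the dissipative part of the vertex is calculated together with the self-energy, to all orders in the interaction. This gives the transport equation (\ref{kin}), the attenuation (\ref{Gamma}) of all branches at finite $k$, the coefficient $D'$ in (\ref{D1}), and the relations (\ref{univ}) and (\ref{D0}) between measurable quantities. The expressions for $D'$ in Refs.~\cite{M04,M05} and for $T_a$ in Refs.~\cite{Mkin,M05} are thereby corrected.

The method of separating nonanalytic terms and continuing them to real frequencies is due to Eliashberg \cite{Eliashberg}. The combination $\omega^2+4\pi^2T^2$ that will appear is familiar from zero sound \cite{zs} and from optical conductivity \cite{MC}. We make the usual assumption of microscopic Fermi-liquid theory, that the diagram series may be classified by its low-energy sections. Pairing is ignored, and $\hbar=k_B=1$.

\section{Green functions}

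Consider an isotropic three-dimensional system of spin-1/2 fermions. Its Hamiltonian ${\cal H}_0$ has short-range forces and is invariant under spin rotations. The polarized state is the Gibbs state of
\[
{\cal H}_\Omega={\cal H}_0-\mu{\cal N}-\Omega S^z ,\qquad \Omega>0 .
\]
In equilibrium $\Omega=\omega_L$. For a pumped polarization, $\Omega$ is the Larmor frequency of the field that would maintain it. Since $S^z$ is conserved, an excitation of frequency $\omega$ that lowers $S^z$ by one changes ${\cal H}_\Omega$ by
\begin{equation}
E=\omega-\omega_L+\Omega .
\end{equation}
We use ${\cal H}_\Omega$ throughout, so that both Fermi surfaces lie at zero energy. The small parameter is
\[
\eta=\max(\Omega,|E|,kv_F,T)/\varepsilon_F ,
\]
at fixed interaction. The ratios of the four energies are arbitrary.

Let $N=m^*p_F/2\pi^2$ be the density of states for one spin direction, and let $d\n$ be the normalized measure on the unit sphere. The exchange Landau function defines an operator $\hat F$ on this sphere, with eigenvalues $f_l=F_l^a/(2l+1)$. Stability requires $1+f_l>0$. Near the Fermi surface the Matsubara Green functions are $G_\pm=ag_\pm$, where
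\begin{equation}
g_\pm=\frac{1}{i\varepsilon-\xi\pm\Delta/2-\Sigma(\varepsilon)},\qquad
\xi=v_F(p-p_F),\qquad \Delta=\frac{\Omega}{1+F_0^a},
\label{G}
\end{equation}
and $\Sigma$ is the nonanalytic part of the self-energy.

We shall need the scattering amplitude $A=a^2\Gamma$ of the unpolarized liquid at zero frequencies. Its momenta are $p_F\n_j$, with $\n_1+\n_2=\n_3+\n_4$. Spin symmetry gives
\begin{equation}
A=d+eP_\sigma ,
\end{equation}
where $P_\sigma$ exchanges the two spins. The real functions $d$ and $e$ depend on the Abrikosov--Khalatnikov angles $\theta,\varphi$, defined by
\[
\n_1\n_2=\cos\theta,\qquad \n_1\n_{3,4}=\cos^2\tfrac{\theta}{2}\pm\sin^2\tfrac{\theta}{2}\cos\varphi .
\]
Antisymmetry means $e(\theta,\varphi)=-d(\theta,\varphi+\pi)$. The forward limit $Ne(\theta,\varphi\to0)$ is the kernel of the static Landau amplitude $\hat B=\hat F(1+\hat F)^{-1}$ \cite{Landau}.

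For $|{\bf P}|<2$ one has $\int d\n_3d\n_4\,\delta({\bf P}-\n_3-\n_4)=1/8\pi|{\bf P}|$. The angular phase volume is therefore
\begin{gather}
N^3\Big(\frac{2\pi}{p_F}\Big)^3\int d\n_2d\n_3d\n_4\,\delta(\n_1+\n_2-\n_3-\n_4)\,X=\frac{c}{\pi}\langle X\rangle ,\label{meas}\\
c=\frac{m^{*3}}{8\pi^3},\qquad
\langle X\rangle=\int_0^1d\cos\frac\theta2\int_0^{2\pi}\frac{d\varphi}{2\pi}\,X .\nonumber
\end{gather}
If $X$ depends on rotations about $\n_1$, the brackets include the average over them.

A diagram is nonanalytic in small frequencies only through sections whose lines can all approach the Fermi surface together \cite{Eliashberg}. In three dimensions, at generic angles, the $\xi_j$ of these lines are independent integration variables. Each line then gives
\begin{equation}
\int d\xi\,g_\pm=-i\pi\sgn\varepsilon .
\label{xi}
\end{equation}
The splitting $\Delta$ drops out of this integral. It cannot, therefore, enter the phase space of collisions at leading order.

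The leading section of the self-energy has three lines. Summing all diagrams on its two sides gives full amplitudes, which may be taken at zero frequencies and zero polarization. Thus $\Sigma$ is the nonanalytic part of
\begin{equation}
-\tfrac12\,T^2\sum\int{\rm Tr}_2\big[A\,(g_3\otimes g_4)\,A\,(1\otimes g_2)\big],
\label{sun}
\end{equation}
where the trace is over the second spin. The leading nonanalytic sections of the irreducible vertex have two lines and again a full amplitude on each side. They are obtained by varying one of the three lines in (\ref{sun}). For a traceless spin matrix $X$ the required traces are
\begin{equation}
\begin{aligned}
\tfrac12{\rm Tr}_2\,A^2&=W, & W&=d^2+e^2+de,\\
\tfrac12{\rm Tr}_2\,A^2(1\otimes X)&=W_2X, & W_2&=de,\\
\tfrac12{\rm Tr}_2\,A(X\otimes1)A&=W_3X, & W_3&=d^2+de,\\
\tfrac12{\rm Tr}_2\,A(1\otimes X)A&=W_4X, & W_4&=e^2+de.
\end{aligned}
\label{W}
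\end{equation}
They obey $W+W_2=W_3+W_4$, which expresses spin conservation.

For a bosonic frequency $\zeta$, counting the terms of negative sign gives
\begin{equation}
T\sum_\varepsilon\sgn\varepsilon\,\sgn(\varepsilon+\zeta)={\rm const}-|\zeta|/\pi .
\label{sum}
\end{equation}
In the same way,
\[
2\pi T\sum_{\varepsilon'}\sgn\varepsilon'\,|\varepsilon'-\varepsilon|=(\varepsilon^2-\pi^2T^2)\sgn\varepsilon ,
\]
up to a term linear in $\varepsilon$. Substituting (\ref{meas}), (\ref{xi}) and these sums in (\ref{sun}), we find
\begin{equation}
\Sigma(\varepsilon)=\tfrac{i}{2}\,c\langle W\rangle(\varepsilon^2-\pi^2T^2)\sgn\varepsilon .
\label{Sigma}
\end{equation}
At $T=0$ this corresponds to the quasiparticle damping $b(p-p_\pm)^2$ used in Ref.~\cite{M04}, with $b=c\langle W\rangle v_F^2/2$.

\section{Transport equation}

Let $\Lambda(\n,\varepsilon)$ be the vertex, multiplied by $a$, of a spin-lowering field with wave vector ${\bf k}$ and Matsubara frequency $\nu>0$. Its integral equation contains the product $g_-({\bf p}+{\bf k},\varepsilon+\nu)\,g_+({\bf p},\varepsilon)$. The two poles in $\xi$ lie on opposite sides of the real axis only in the window $-\nu<\varepsilon<0$. There
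\begin{equation}
\int d\xi\,g_-\Lambda g_+=2\pi i\,\psi(\n,\varepsilon),\qquad
\psi=\frac{\Lambda}{i\nu-\Delta-\kv-\Sigma(\varepsilon+\nu)+\Sigma(\varepsilon)} ,
\label{psi}
\end{equation}
with ${\bf v}=v_F\n$.

The rest of the product is regular, and we absorb it in the kernel and the free term as in Ref.~\cite{Landau}. The window closes at $\nu=0$. Hence, at lowest order, the new kernel is the static amplitude $\hat B$, and the new free term is the static vertex $\Lambda_0=1/(1+F_0^a)$.

At the next order the kernel contains the sections described above. Replace line 3 or line 4 of (\ref{sun}) by (\ref{psi}), taken at frequency $\varepsilon'$. The remaining lines form a particle--hole pair of frequency $\varepsilon-\varepsilon'$, which by (\ref{xi}) and (\ref{sum}) gives $+\pi|\varepsilon-\varepsilon'|$. If line 2 is replaced, the remaining lines form a particle--particle pair of frequency $\varepsilon+\varepsilon'+\nu$, which gives $-\pi|\varepsilon+\varepsilon'+\nu|$. Therefore, with $\n_1=\n$,
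\begin{align}
\Lambda=\Lambda_0+i\nu\hat B\bar\psi-2\pi icT{\sum_{\varepsilon'}}'\Big\langle
&|\varepsilon-\varepsilon'|\,\big[W_3\psi(\n_3,\varepsilon')+W_4\psi(\n_4,\varepsilon')\big]\nonumber\\
&-|\varepsilon+\varepsilon'+\nu|\,W_2\psi(\n_2,\varepsilon')\Big\rangle .
\label{Lambda}
\end{align}
The prime restricts the sum to the window, and $\bar\psi=(2\pi T/\nu)\sum'\psi$.

For $\varepsilon$ in the window, summation of two arithmetic progressions gives
\[
2\pi T{\sum_{\varepsilon'}}'|\varepsilon-\varepsilon'|=\tfrac12\big[(\varepsilon+\nu)^2+\varepsilon^2-2\pi^2T^2\big].
\]
By (\ref{Sigma}), this sum multiplied by $ic\langle W\rangle$ equals $\Sigma(\varepsilon+\nu)-\Sigma(\varepsilon)$. So the self-energy and vertex terms have the same frequency kernel. Equations (\ref{psi}) and (\ref{Lambda}) combine into
\begin{equation}
(i\nu-\Delta-\kv)\psi-2\pi icT{\sum_{\varepsilon'}}'|\varepsilon-\varepsilon'|\,\langle\Psi\rangle=\Lambda_0+i\nu\hat B\bar\psi ,
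\label{mats}
\end{equation}
where
\[
\Psi=W\psi(\n_1,\varepsilon)+W_2\psi(\n_2,-\nu-\varepsilon')-W_3\psi(\n_3,\varepsilon')-W_4\psi(\n_4,\varepsilon').
\]

To pass to real frequencies, write the sums over $\varepsilon'>\varepsilon$ and $\varepsilon'<\varepsilon$ as contour integrals with $\tanh(z'/2T)$. Deform the contours onto the lines ${\rm Im}\,z'=0,\ \varepsilon,\ -\nu$. On the middle line $\tanh$ becomes $\coth$, whose pole is cancelled by the factor $z'-i\varepsilon$. After the continuation $i\varepsilon\to\varepsilon$, $i\nu\to E$, the operation $2\pi T\sum'|\varepsilon-\varepsilon'|$ becomes $-\int d\varepsilon'L(\varepsilon,\varepsilon')$, and $\bar\psi$ becomes $\int d\varepsilon\,\rho\psi$. Here
\begin{gather}
L=\frac{\varepsilon'-\varepsilon}{2}\Big[2\coth\frac{\varepsilon'-\varepsilon}{2T}-\tanh\frac{\varepsilon'}{2T}-\tanh\frac{\varepsilon'+E}{2T}\Big],\\
\rho(\varepsilon)=\frac{n_F(\varepsilon)-n_F(\varepsilon+E)}{E}.\nonumber
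\end{gather}
We arrive at the transport equation
\begin{gather}
(E-\Delta-\kv)\psi+i\hat I\psi=\Lambda_0+E\hat B\bar\psi ,\label{kin}\\
\hat I\psi=c\int d\varepsilon'L\,\big\langle W\psi(\n_1,\varepsilon)+W_2\psi(\n_2,-E-\varepsilon')-W_3\psi(\n_3,\varepsilon')-W_4\psi(\n_4,\varepsilon')\big\rangle .\nonumber
\end{gather}
Closing the vertex gives the transverse susceptibility,
\begin{equation}
\chi({\bf k},E)=N\Lambda_0\Big[1-E\int d\n\,\bar\psi\Big].
\label{chi}
\end{equation}

By (\ref{W}), $\hat I$ annihilates constants. At $k=0$ the solution is then $\psi=1/(E-\Omega)$, and $\chi=N\Delta/(\Omega-E)$. The Larmor theorem is thus satisfied without any adjustment. At $E=0$, $\hat I$ is the usual linearized collision operator of the unpolarized liquid in the spin channel.

Two further properties of $\hat I$ will be used. First, with $C(\varepsilon)=\cosh(\varepsilon/2T)$,
\[
\rho(\varepsilon)L(\varepsilon,\varepsilon')\propto\frac{\varepsilon'-\varepsilon}{\sinh[(\varepsilon'-\varepsilon)/2T]}
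\Big[\frac{1}{C(\varepsilon+E)C(\varepsilon')}+\frac{1}{C(\varepsilon)C(\varepsilon'+E)}\Big].
\]
This is symmetric in its arguments and is unchanged when both are reflected about $-E/2$. Hence $\hat I$ is self-adjoint with the weight $\rho\,d\varepsilon\,d\n$, and it preserves parity in $x=\varepsilon+E/2$.

Second, $\int d\varepsilon'L=x^2+E^2/4+\pi^2T^2$. The weight $\rho$ is a convolution of $-n_F'$ with a uniform distribution of width $|E|$, so the mean of $x^2$ is $\pi^2T^2/3+E^2/12$. Consequently
\begin{equation}
\int d\varepsilon\,d\varepsilon'\rho L=\tfrac13(E^2+4\pi^2T^2).
\label{LL}
\end{equation}

Let us now examine the terms omitted from (\ref{kin}). They are of three kinds.

(i) Sections with more lines, and the dependence of the amplitudes in (\ref{sun}) on frequency and polarization, bring at least one extra power of $\eta$.

(ii) If one of $|\n_1+\n_2|$, $|\n_1-\n_3|$, $|\n_1-\n_4|$ is of order $\eta$, the $\xi_j$ are not independent and the amplitude is not static. These regions include the emission of another spin wave. In the measure (\ref{meas}) each of the three lengths is distributed uniformly on $[0,2]$. The regions therefore change $\hat I$ by a relative amount $O(\eta)$, up to logarithms. This step would fail in two dimensions.

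(iii) The analytic parts of the spectrum and of the kernel produce real terms of second order in $x,x',E,\Delta,k,T$, which are formally as large as $\hat I$. Reversal of all spins, combined with complex conjugation, sends $(E,\Delta,{\bf k})$ to $(-E,-\Delta,-{\bf k})$ at fixed $x$ and sends $\psi$ to $-\psi^*$. Real terms of the equation must therefore be odd in $(E,\Delta,{\bf k})$. Those of second order then contain exactly one power of $x$ or $x'$, so they change the parity in $x$. Since $\Lambda_0$ is even, they affect $\bar\psi$ only when applied twice.

The damping rates below thus have relative accuracy $O(\eta)$, up to logarithms.

\section{Spin wave spectrum}

The spin-flip continuum occupies the interval $|E-\Delta|\le kv_F$. Let $E$ be real and lie at a distance $\delta_0$ from it, so that $\delta(\n)=E-\Delta-\kv$ has a fixed sign. Denote by $P$ the average over $\varepsilon$ with weight $\rho$, and put $Q=1-P$. The $Q$ component of (\ref{kin}) gives
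\[
Q\psi=-i(\delta+iQ\hat IQ)^{-1}Q\hat I\bar\psi .
\]
Using $1-\hat B=(1+\hat F)^{-1}$, we obtain from the $P$ component
\begin{equation}
\big[E(1+\hat F)^{-1}-\Delta-\kv+iP\hat IP+P\hat IQ(\delta+iQ\hat IQ)^{-1}Q\hat IP\big]\bar\psi=\Lambda_0 .
\label{proj}
\end{equation}
By (\ref{LL}), the operator $P\hat IP$ acts on the $l$-th harmonic as multiplication by
\begin{gather}
\frac{1}{\tau_l(E)}=\frac{m^{*3}w_l}{24\pi^3}\,(E^2+4\pi^2T^2),\label{tau}\\
w_l=\big\langle W+W_2P_l(\n_1\n_2)-W_3P_l(\n_1\n_3)-W_4P_l(\n_1\n_4)\big\rangle ,\nonumber
\end{gather}
where $P_l$ are Legendre polynomials.

Since $Q\hat IQ$ is self-adjoint, the inverse operator in (\ref{proj}) has norm at most $1/\delta_0$. The last term of (\ref{proj}) is therefore $O(1/\delta_0\tau^2)$, where $1/\tau\sim(E^2+4\pi^2T^2)/\varepsilon_F$. It is negligible when $\delta_0\tau\gg1$. In this regime the energy dependence of the distribution is a result of the equation and need not be assumed.

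Let $u(\n)=\sum_lu^{(l)}(\n)$ be a collisionless mode, expanded in harmonics:
\[
\big[E_k(1+\hat F)^{-1}-\Delta-\kv\big]u=0 .
\]
Suppose that $E_k$ lies outside the continuum and is nondegenerate at fixed azimuthal number. First-order perturbation theory in (\ref{proj}) gives $E=E_k-i\Gamma_k$, with
\begin{equation}
\Gamma_k=\frac{m^{*3}}{24\pi^3}\,\big(E_k^2+4\pi^2T^2\big)\,
\frac{\sum_lw_l\,\|u^{(l)}\|^2}{\sum_l\|u^{(l)}\|^2/(1+f_l)} .
\label{Gamma}
\end{equation}
This holds for any number of Landau harmonics, and $kv_F$ need not be small compared with $\Delta$. At $k=0$, for example, the $l$-th mode has $E=(1+f_l)\Delta$ and $\Gamma=(1+f_l)/\tau_l(E)$.

The numerator of (\ref{Gamma}) is the mean of a square. Put $u_j=u(\n_j)$, and let double brackets include the average over all orientations of the four vectors. For a harmonic of order $l$, the orientational average of $u_i^*u_j$ is $P_l(\n_i\n_j)\|u\|^2$. Using $\n_2\n_3=\n_1\n_4$, we find
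\begin{equation}
\sum_lw_l\|u^{(l)}\|^2=\tfrac12\big\langle\!\big\langle\,|d\,(u_1-u_3)+e\,(u_2-u_3)|^2\big\rangle\!\big\rangle .
\label{sq}
\end{equation}

It follows that $w_0=0$, and that $w_l>0$ for every $l\ge1$ unless the amplitude vanishes. To see the latter, note that $\n_1-\n_3$ and $\n_2-\n_3$ are perpendicular. When the four vectors are close together, $u_1-u_3$ and $u_2-u_3$ measure two different components of the gradient of $u$. They are then independent linear functionals on the harmonics of order $l$. Their Gram determinant is analytic in the angles, so they are independent almost everywhere. Thus $w_l=0$ forces $d=e=0$. The forward limit then gives $\hat F=0$, in which case there is no discrete mode.

At $k\ne0$ no mode is constant on the sphere. Hence every discrete spin wave with $k\neq0$ and $E_k\ne0$ is damped at $T=0$.

Formula (\ref{sq}) permits an independent check by the golden rule. At $T=0$, outside the continuum, a quantum $E>0$ is absorbed by creating two particle--hole pairs. As in Low's theorem \cite{Low}, the leading amplitude comes from attaching the field to an external line of $A$. This gives a factor $\psi_j$ on an incoming line and $-\psi_j$ on an outgoing one, where $\psi=\Lambda/(E-\Delta-\kv)$ is the collisionless solution. For the process $\uparrow\uparrow\to\downarrow\uparrow$ the total amplitude is
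\[
{\cal M}=d\psi_1+e\psi_2-(d+e)\psi_3 .
\]
The process $\uparrow\downarrow\to\downarrow\downarrow$ contributes equally, and each has a factor $1/2$ for identical particles. The four excitation energies add up to $E$, which gives the volume $E^3/6$. With (\ref{meas}),
\[
{\rm Im}\,\chi=\tfrac16NcE^3\big\langle\!\big\langle|{\cal M}|^2\big\rangle\!\big\rangle .
\]
Equations (\ref{chi}), (\ref{proj}) and (\ref{sq}) give the same expression. This also shows why $E$, and not $\Delta$, appears in (\ref{tau}): $E$ is the energy available to the two pairs.

We turn to the branch (\ref{disp}) at $k\to0$. We assume $F_0^a\ne0$, but now allow any value of $\Omega\tau$. Put $\bar\psi=u_0+(\hat{\bf k}\n)u_1$. To order $k^2$ the homogeneous equation (\ref{proj}) becomes
\begin{equation}
\frac{E-\Omega}{1+F_0^a}\,u_0=\frac{kv_F}{3}\,u_1,\qquad
\Big[\lambda\Omega+\frac{i}{\tau_1(\Omega)}+Y\Big]u_1=kv_Fu_0 ,
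\label{two}
\end{equation}
where
\[
\lambda=\frac{\kappa}{(1+F_0^a)(1+F_1^a/3)},\qquad \kappa=F_0^a-\frac{F_1^a}{3}.
\]
The quantity $Y$ is the last term of (\ref{proj}) in the sector $l=1$. By the spectral theorem,
\begin{equation}
Y=\int\frac{d\sigma(y)}{\delta+iy},\qquad \delta=\Omega-\Delta=\frac{F_0^a\,\Omega}{1+F_0^a},
\label{Y}
\end{equation}
where $\sigma$ is a positive measure on the spectrum of $Q\hat IQ$. Solving (\ref{two}), we obtain Leggett's form,
\begin{gather}
D'+iD''=\frac{D_\perp}{1-i(\lambda\Omega+{\rm Re}\,Y)\tau_\perp},\qquad
D_\perp=\tfrac13v_F^2(1+F_0^a)\tau_\perp,\label{Dperp}\\
\frac1{\tau_\perp}=\frac1{\tau_1(\Omega)}-\int\frac{y\,d\sigma(y)}{\delta^2+y^2}.\nonumber
\end{gather}

For $\Omega\gg T^2/\varepsilon_F$ we have $|\delta|\tau\gg1$, so $Y$ is negligible and $\tau_\perp=\tau_1(\Omega)$. This remains true when $\kappa=0$. In $w_1$ the terms with $de$ cancel, because $1+\n_1\n_2=\n_1\n_3+\n_1\n_4$. Thus
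\begin{equation}
\frac1{\tau_\perp}=\frac{m^{*3}w_1}{6\pi}\,(T^2+T_a^2),\qquad
T_a=\frac{\Omega}{2\pi},\qquad
w_1=2\big\langle d^2\sin^2\tfrac\theta2\,(1-\cos\varphi)\big\rangle .
\label{Ta}
\end{equation}
The anisotropy temperature contains no Fermi-liquid correction.

If in addition $\kappa\ne0$, then $|\lambda|\Omega\tau_\perp\gg1$, and
\begin{align}
D''&=\frac{v_F^2(1+F_0^a)^2(1+F_1^a/3)}{3\kappa\Omega},\label{D2}\\
D'&=\frac{m^*p_F^2\,w_1}{72\pi^3}\,\frac{(1+F_0^a)^3(1+F_1^a/3)^2}{\kappa^2}
\Big[1+\Big(\frac{2\pi T}{\Omega}\Big)^2\Big].\label{D1}
\end{align}
The first expression is the known one \cite{Leggett,M04}.

To compare the second with earlier work, introduce $s=w_1/\langle W\rangle$. We may write $w_1$ as the average of
\[
\sin^2\tfrac\theta2\,\big[d^2(1-\cos\varphi)+e^2(1+\cos\varphi)\big],
\]
which is at most $2\sin^2\frac\theta2\,\max(d^2,e^2)$. Also $W=(e+d/2)^2+3d^2/4$, and likewise with $d$ and $e$ interchanged, so $W\ge\frac34\max(d^2,e^2)$. Hence $0<s<8/3$, and
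\begin{equation}
D'(T=0)=\frac{2}{9}\,s\,b\,\frac{(1+F_0^a)^3(1+F_1^a/3)^2}{\kappa^2}.
\label{Db}
\end{equation}
This replaces the value $b(2+F_0^a+F_1^a/3)/3\kappa$ of Ref.~\cite{M04}, which is negative when $\kappa<0$, as in $^3$He. The self-energy alone does not determine the damping, since $s$ involves a second angular average.

That average is, however, nearly fixed by the longitudinal spin diffusion. At $\Omega=0$, Eq.~(\ref{Dperp}) gives the zero-field coefficient $D_\parallel=v_F^2(1+F_0^a)\tau_D/3$. On even functions with $l=1$ the collision operator is then
\[
\hat I=c\langle W\rangle\big[\varepsilon^2+\pi^2T^2-(1-s)\hat L\big],
\]
where $\hat L$ is the integral operator with kernel $L$. This is the positive operator for which the transport equation was solved exactly in Ref.~\cite{BS}. In our notation that solution is $\tau_D=R(s)\,\tau_1(0)$, with
\begin{equation}
R(s)=1+\frac{4s}{3}\sum_{j=3,5,\dots}\frac{2j+1}{j(j+1)\,[\,j(j+1)-2+2s\,]} .
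\label{R}
\end{equation}
Each term of $R$ increases with $s$. At $s=8/3$ the first three terms of the sum are $7/184$, $11/1000$ and $45/9968$. The remainder is less than $\sum_{j=9,11,\dots}[j^{-2}-(j+1)^{-2}]<0.00686$. Therefore
\[
1<R<1.215
\]
for any interaction.

We can now cover the whole range of $\Omega/T$. For $\Omega\ll T$ the operator $\hat I$ may be taken at $E=0$, where it is positive, so $\sigma$ is supported on $y\geq0$. By (\ref{Dperp}), $\tau_\perp$ then decreases monotonically from $\tau_D$ to $\tau_1$ as $|\delta|$ grows. This region overlaps the region $\Omega\gg T^2/\varepsilon_F$, in which (\ref{Ta}) holds. At leading order in $\eta$ we thus have, for all $\Omega$ and $T$,
\begin{equation}
D_\perp(\Omega,T)=\frac{D_\parallel(T)}{r\,[1+(\Omega/2\pi T)^2]},\qquad 1\le r\le R<1.215 .
\label{univ}
\end{equation}
Here $r=1$ for $\Omega\ll T^2/\varepsilon_F$, and $r=R$ in the opposite limit. For $\kappa\ne0$ we have $D'=D''^2/D_\perp$ at $T=0$, and so
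\begin{equation}
D'(T=0)=R\,\frac{(\Omega D'')^2}{4\pi^2\,T^2D_\parallel},\qquad 1<R<1.215 .
\label{D0}
\end{equation}
The products $\Omega D''$ and $T^2D_\parallel$ are constants of the liquid. Both can be measured at temperatures far above $T_a$.

In a dilute gas with scattering length $a_s$, one has $d=-e=4\pi a_s/m$ and $s=4/3$. Equations (\ref{Ta}) and (\ref{R}) then give
\[
D_\perp=\frac{3\pi v_F^2}{8ma_s^2(\Omega^2+4\pi^2T^2)},\qquad \frac1R=0.890 .
\]
Both values agree with the solution of Golosov and Ruckenstein \cite{GR}.

In a dense liquid, (\ref{Ta}) differs from the result of Refs.~\cite{Mkin,M05}, where $\Delta$ stands in place of $\Omega$. For $^3$He, with $F_0^a\simeq-0.7$, our $T_a$ is about three times smaller. Equation (\ref{Ta}) also explains the model calculation reported in Ref.~\cite{Akimoto}.

The experimental situation is not settled. For the $3.8\%$ mixture at $14.75$~T, where $\kappa\simeq0$, Eq.~(\ref{Ta}) gives $3.65$~mK. The value fitted in the preprint version of Ref.~\cite{Akimoto} is $4.26\pm0.18$~mK, which is $17\%$ higher. A value about twice $\Omega/2\pi$ was inferred in Ref.~\cite{Buu}, while the spin-wave data of Ref.~\cite{VR} are compatible with $T_a=0$. According to (\ref{Ta}), such deviations cannot be attributed to Landau parameters at leading order in the polarization.

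\section{Ferromagnetic Fermi liquid}

The expansion above does not apply to a state with spontaneous polarization. The role of $\Omega$ can nevertheless be checked there by an elementary argument. In any Gibbs state of ${\cal H}_\Omega$, the spectral representation gives
\[
E\,{\rm Im}\,\chi({\bf k},E)\ge0 .
\]
At $k=0$ one has exactly $\chi=M/(\Omega-E)$, where $M>0$ is the difference of the two spin densities. Suppose that at small $k$ this pole moves according to (\ref{disp}), in the sense that for real $y$
\[
\lim_{k\to0}k^2\chi({\bf k},\Omega+yk^2)=\frac{M}{D''-iD'-y}.
\]
The imaginary part of the right-hand side has the sign of $D'$ for every $y$. If $\Omega>0$, the inequality requires $D'\ge0$. If $\Omega=0$, the imaginary part must change sign together with $y$, which requires $D'=0$.

Thus an isotropic ferromagnet in equilibrium at zero field has no damping of order $k^2$, however large its exchange splitting. This agrees with hydrodynamics \cite{HH}. It excludes the $k^2$ attenuation found in Ref.~\cite{M05} and the related instability discussed in Ref.~\cite{Mfm}. A collision rate proportional to $\Delta^2$ at $T=0$ would conflict with this conclusion, whereas the rate (\ref{tau}) vanishes with $E$.

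\section{Conclusion}

We have obtained the transport equation for transverse spin motion with its collision term, to all orders in the interaction and to leading order in the polarization. The self-energy and vertex contributions cancel for uniform precession and leave a strictly positive damping for every other discrete mode of nonzero energy. This damping is proportional to $E^2+4\pi^2T^2$. The anisotropy temperature is therefore set by the external field, or by the equivalent field for a pumped liquid. The zero-temperature attenuation is given by (\ref{D1}), and (\ref{D0}) determines it to about $\pm10\%$ without knowledge of the scattering amplitude. Strong polarization and two-dimensional liquids remain outside the present calculation.

\end{document}
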